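\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,mathptmx}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\chr}{char}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}

\title[Projective dimension up to symmetry]
{Oscillation and Linear Growth of Projective Dimension up to Symmetry}
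\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le, Nagel, Nguyen and R\"omer conjectured that the projective dimension is
eventually linear along every $\Sym$-invariant or $\Inc^i$-invariant chain
of ideals. We disprove this conjecture, and its analogue for regularity,
over every field. In characteristic different from $2$ it already fails for
$\Sym$-invariant chains of edge ideals. We then prove that it is true up to
a bounded error: along every $\Inc^i$-invariant chain of proper graded
ideals the projective dimension equals $\rho n+O(1)$ for an integer $\rho$.
For ideals that are not graded we obtain the same formula for the maximum
over a bounded number of consecutive terms.
\end{abstract}

\maketitle

\section{Introduction}

A chain of ideals that is invariant under the symmetric groups is determined
by finitely many of its members \cite{HS}. One therefore expects its
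numerical invariants to behave regularly. This paper examines how far that
expectation is justified for the projective dimension.

Fix a field $K$ and an integer $c\ge1$, write $[n]=\{1,\dots,n\}$, and set
\[
R_n=K[x_{k,j}\mid k\in[c],\ j\in[n]].
\]
Injective maps $[m]\to[n]$ act on the column index $j$. A chain of ideals
$I_n\subseteq R_n$ is \emph{$\Sym$-invariant} if every such map sends $I_m$
into $I_n$. It is \emph{$\Inc^i$-invariant} if this holds for the increasing
maps that fix all $j\le i$. The first condition implies the second.

Le, Nagel, Nguyen and R\"omer \cite[Section 3]{LNNR} showed that the
codimension is eventually linear along any $\Inc^i$-invariant chain. For
monomial ideals they gave two linear lower bounds for the projective
dimension \cite[Section 4]{LNNR}, as evidence for the following.

\begin{conj}[{\cite[Conjecture 1.3]{LNNR}}]\label{conj}
For every $\Sym$-invariant or $\Inc^i$-invariant chain $(I_n)_{n\ge1}$, the
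function $\pd(R_n/I_n)$ is linear for $n\gg0$.
\end{conj}

The same authors made the analogous conjecture for the regularity of graded
ideals \cite{LNNR2}. When $c=1$, Conjecture~\ref{conj} is known for
$\Sym$-invariant chains of monomial ideals \cite{Mu}, for saturated
$\Inc^0$-invariant chains of monomial ideals \cite{LN}, and for
$\Inc^0$-invariant chains of edge ideals \cite{HHLNN}. Eventual linearity
has also been proved in settings with an action of the general linear group
\cite{Ga,SS}. The recent paper \cite{HKL} lists both conjectures as open.
Our first result is that both are false.

\begin{thm}\label{negative}
\leavevmode
\begin{enumerate}[\rm(i)]
\item Assume $\chr K\ne2$ and let $d\ge2$ be even. For some $c$ there is a
$\Sym$-invariant chain of ideals generated by squarefree quadratic monomials
with
\[
\pd(R_n/I_n)=\begin{cases}(c-1)n&\text{if $n$ is even},\\
(c-1)n-d&\text{if $n$ is odd}.\end{cases}
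\]
\item Over any field there is a $\Sym$-invariant chain of graded ideals, with
$c=5$, for which $\pd(R_n/I_n)$ is not eventually linear. If $\chr K=0$,
this function is not even eventually a quasi-polynomial.
\item Over any field there is a $\Sym$-invariant chain of graded ideals for
which $\reg(R_n/I_n)$ is not eventually linear.
\end{enumerate}
\end{thm}

Our second result replaces the lower bounds of \cite{LNNR} by upper and lower
bounds with the same slope, and it does not require monomial ideals.

\begin{thm}\label{positive}
Let $(I_n)_{n\ge1}$ be an $\Inc^i$-invariant chain of proper ideals. There is
an integer $\rho$ with $0\le\rho\le c$ such that the following hold.
\begin{enumerate}[\rm(i)]
\item If the ideals are graded, then
\[
\pd(R_n/I_n)=\rho n+O(1).
\]
\item In general, there is an integer $m\ge1$ such that
\[
\max_{n\le k<n+m}\pd(R_k/I_k)=\rho n+O(1).
\]
\end{enumerate}
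\end{thm}

In particular, for graded ideals $\lim\pd(R_n/I_n)/n$ exists and is an
integer. By Theorem~\ref{negative}, the error term in (i) cannot in general
be replaced by a constant or by a periodic function. We do not know whether
(i) holds without a grading, and our proof gives no closed formula for
$\rho$.

The proof of Theorem~\ref{positive} rests on a recurrence among the modules
$R_n/I_n$. The recurrence asserts that a certain complex is exact. Unlike the
value of the projective dimension, it therefore passes from the initial
ideals to the original ones.

Section~\ref{sec2} introduces the functors used later and recalls two known
results. Theorem~\ref{negative} is proved in Section~\ref{sec3}, which can be
read independently. We establish the recurrence in Section~\ref{sec4} and
prove Theorem~\ref{positive} in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

Extending the field changes none of our invariants, so outside
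Section~\ref{sec3} we take $K$ algebraically closed. Put
$A=K[x_1,\dots,x_c]$, so that $R_k=A^{\otimes k}$.

Let $\OI$ be the category of the sets $[k]$, $k\ge0$, with strictly
increasing maps. An \emph{$\OI$-module} is a functor $k\mapsto X_k$ from
$\OI$ to vector spaces, and $k$ is called the \emph{width}. Following
\cite{NR19}, we consider \emph{$\bA$-modules}: these are $\OI$-modules in
which $X_k$ is an $R_k$-module and $\pi(fz)=\pi(f)\pi(z)$ for all morphisms
$\pi$. We do not assume finite generation. Outside Section~\ref{sec3}, a
\emph{complex} $X$ is a bounded chain complex of $\bA$-modules unless the
context says otherwise. It is \emph{graded} if it has a compatible internal
grading by nonnegative integers whose pieces are finite-dimensional in each
width.

An $\Inc^i$-invariant chain gives the $\bA$-module
\[
M_k=R_{i+k}/I_{i+k}\qquad(I_0=0),
\]
where $R_k$ and $\OI$ act through the last $k$ columns.

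Let $X$ be a complex. Its \emph{shift} is $(\Sigma X)_k=X_{1+k}$, again with
the action through the last $k$ columns. For $a\in A$, the morphism
$\iota(a)\colon X\to\Sigma X$ applies $j\mapsto j+1$ and then multiplies by
$a$ in the first column. If $U\subseteq A$ is a subspace spanned by
monomials, we set
\[
\Delta_UX=\cone\bigl(U\otimes_KX\to\Sigma X\bigr),\qquad
u\otimes z\mapsto\iota(u)z.
\]
For $U=A=K$ this is the derived form of the derivative functor used in
\cite{CEFN,GL}. The long exact sequence shows that
\begin{equation}\label{descent}
H_j((\Delta_UX)_k)_d\ne0\ \Longrightarrow\
H_j(X_{k+1})_d\ne0\ \text{ or }\ H_{j-1}(X_k)_{\le d}\ne0,
\end{equation}
where internal degrees are to be omitted if $X$ is not graded.

For $\xi\in K^c$, let $(T_\xi X)_k$ be the Koszul complex of $X_{k+1}$ on the
elements $x_{l,k+1}-\xi_l$, $l\in[c]$, of the \emph{last} column. This defines
a complex $T_\xi X$, and we write $T=T_0$. The functors $T_\xi$ and
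$\Delta_U$ are exact, preserve acyclicity, and commute with each other.

\begin{lem}\label{koszul}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $H_j((T_{\xi_n}\cdots T_{\xi_1}M)_k)\ne0$, then
$\pd(R_{i+k+n}/I_{i+k+n})\ge j$.
\item If $I_{i+n}$ is proper, then $H_j((T_{\xi_n}\cdots T_{\xi_1}M)_0)\ne0$
for some points $\xi_l$ and some $j\ge\pd(R_{i+n}/I_{i+n})-ci$. If $I_{i+n}$
is graded, one can take all $\xi_l=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Koszul homology is a $\Tor$ module, which gives (i). The projective dimension
is the top degree of the Koszul homology on all variables at a suitable
closed point, which is the origin in the graded case. The first $i$ columns
raise this top degree by at most $ci$.
\end{proof}

Let $0<\eps<1$. In a graded complex, an element $z$ of homological degree $j$
and internal degree $d$ has \emph{weight} $\wt(z)=j-\eps d$. We denote by
$h(X)$ the largest weight occurring in the homology of $X$, in any width. It
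is $-\infty$ if $X$ is acyclic. For complexes that are not graded we use the
same notation with $\eps=0$. Clearly
\begin{equation}\label{hbounds}
h(\Delta_UX)\le h(X)+1\quad\text{and}\quad h(T_\xi X)\le h(X)+c,
\end{equation}
where in the graded case we always take $\xi=0$.

We need two results from the literature. A \emph{free} $\OI$-module is a
direct sum of modules $K\,\OI([l],-)$.

\begin{lem}[Gan--Li]\label{ganli}
For each $r$ there is an $N(r)$ such that the kernel of any homomorphism
between free $\OI$-modules generated in widths $\le r$ is generated in widths
$\le N(r)$.
\end{lem}

\begin{proof}
Let $t_l(V)$ be the top width of the $l$-th $\OI$-homology of $V$. By
\cite[Theorem 4]{GL}, every nonzero $\OI$-module satisfies
$t_l(V)\le l+2^{2^{t_0(V)}}\max\{t_0(V),t_1(V)\}$. If $V$ is the cokernel of
our map, then $t_0(V),t_1(V)\le r$, and the kernel is generated in widths
$\le\max\{r,t_2(V)\}$.
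\end{proof}

The next result is used only for Theorem~\ref{positive}(ii).

\begin{lem}[{Raynaud--Gruson \cite[Premi\`ere partie, \S3.4]{RG}}]\label{rg}
Let $B$ be any commutative ring and let $S$ be the localization of
$B[x_1,\dots,x_c]$ at a prime ideal. Every finitely generated $S$-module that
is flat over $B$ is finitely presented.
\end{lem}

\section{Oscillation up to symmetry}\label{sec3}

Let $d\ge2$ be even. Choose a PL triangulation $\Gamma$ of $\mathbb{RP}^d$,
let $\pi\colon\widetilde\Gamma\to\Gamma$ be its double cover by the sphere,
and identify the vertex set of $\widetilde\Gamma$ with $[c]$. We write a
subset $F$ of $[c]\times[n]$ as the list $(F_1,\dots,F_n)$ of its columns and
put $\sigma(F)=\bigcup_j\pi(F_j)$. Let $I_n\subseteq R_n$ be the
Stanley--Reisner ideal of
\[
\Omega_n=\{F\mid F_j\in\widetilde\Gamma\text{ for all }j,\text{ and }
\sigma(F)\in\Gamma\}.
\]
The complex $\Omega_n$ is stable under $\Sym(n)$, and its restriction to the
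first $m$ columns is $\Omega_m$. Hence $(I_n)_{n\ge1}$ is $\Sym$-invariant.

\begin{thm}\label{projective}
Assume $\chr K\ne2$. Then
\[
\bigl(\depth(R_n/I_n),\ \reg(R_n/I_n)\bigr)=
\begin{cases}(n,\ n+d-1)&\text{if $n$ is even},\\
(n+d,\ n+d)&\text{if $n$ is odd}.\end{cases}
\]
If $\Gamma$ is a flag complex, then $I_n$ is generated in degree $2$.
\end{thm}

\begin{proof}
For $F\in\Omega_n$, let $C(F)$ be the augmented chain complex of the link of
$F$. We index its basis by the faces $G\supseteq F$ and place $G$ in degree
$|G|$. By Hochster's formula \cite[Theorem 5.3.8]{BH}, the depth is the
minimum of $j$, and the regularity is the maximum of $j-|F|$, over all pairs
with $H_j(C(F))\ne0$.

For a nonempty face $\tau\supseteq\sigma(F)$ of $\Gamma$, let
$C(F,\tau)\subseteq C(F)$ be spanned by the $G$ with
$\sigma(G)\subseteq\tau$. Let $\tau^*$ be the dual cell. It has dimension
$d+1-|\tau|$, and its boundary consists of the cells dual to the faces that
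properly contain $\tau$. So
\[
Q=\bigoplus_\tau K\tau^*\otimes C(F,\tau)
\]
is a subcomplex of the tensor product of $C(F)$ with the cellular chain
complex of $\mathbb{RP}^d$. The cellular augmentation gives a
quasi-isomorphism $Q\to C(F)$. Indeed, after filtering by $|G|$, the part of
$Q$ belonging to $G$ is the chain complex of the closed cell $\sigma(G)^*$ if
$G\ne\emptyset$, and of $\mathbb{RP}^d$ if $G=\emptyset$. Both spaces have the
$K$-homology of a point.

Now filter $Q$ by $\dim\tau^*$. The preimage $\pi^{-1}(\tau)$ consists of two
disjoint simplices, and $C(F,\tau)$ is a tensor product with one factor for
each column $j$. If $F_j=\emptyset$, the homology of that factor is the line
$L_\tau=\widetilde H_0(\pi^{-1}(\tau))$, in degree $1$. If $F_j\ne\emptyset$,
the factor is spanned by the sets between $F_j$ and the lift of $\tau$ that
contains it. It is acyclic unless $\pi(F_j)=\tau$, and in that case it is $K$
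in degree $|\tau|$.

Suppose $F$ has $k\ge1$ nonempty columns. Then $C(F)$ is acyclic unless all of
them have the same image $\tau$. If they do, its homology is
one-dimensional and lies in degree
\[
j=k|\tau|+(n-k)+(d+1-|\tau|)=n+d+(k-1)(|\tau|-1).
\]
Thus $j\ge n+d$ and $j-|F|=n-k+d+1-|\tau|\le n+d-1$. Both are equalities when
$F$ is a vertex.

Suppose $F=\emptyset$. The lines $L_\tau$ form the local system $L$ with
monodromy $-1$, and
\[
H_j(C(\emptyset))\cong H_{j-n}(\mathbb{RP}^d;L^{\otimes n}).
\]
We have $H_*(S^d;K)=H_*(\mathbb{RP}^d;K)\oplus H_*(\mathbb{RP}^d;L)$, where
the first summand is $K$ in degree $0$ and so the second is $K$ in degree
$d$. Hence $H_j(C(\emptyset))\ne0$ exactly for $j=n$ if $n$ is even, and
exactly for $j=n+d$ if $n$ is odd. The formulas follow.

Finally, let $\Gamma$ be flag and suppose that all two-element subsets of $F$
are faces. Then $\sigma(F)\in\Gamma$. The vertices of $F_j$ are pairwise
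adjacent, so they lie in a single lift of $\sigma(F)$. Thus $F\in\Omega_n$.
\end{proof}

For example, if $\widetilde\Gamma$ is the boundary of the icosahedron, then
$c=12$, and $\pd(R_n/I_n)$ equals $11n$ for even $n$ and $11n-2$ for odd $n$.

Our second construction works over every field. It makes the depth detect
solutions of polynomial equations.

\begin{thm}\label{diophantine}
Let $\Lambda_1,\dots,\Lambda_r$ be $q\times q$ matrices over $K$ and let
$c=1+r+q$. There is a $\Sym$-invariant chain of proper graded ideals such
that $\pd(R_n/I_n)=cn$ if and only if
\[
\det(1-n_1\Lambda_1-\dots-n_r\Lambda_r)=0
\]
for some nonnegative integers with $n_1+\dots+n_r=n$.
\end{thm}

\begin{proof}
Name the variables of column $j$ as $z_j$, $y_{1,j},\dots,y_{r,j}$,
$w_{1,j},\dots,w_{q,j}$. Put
\[
B=K[y]/\langle y_{k,j}y_{l,j}\mid k,l\in[r],\ j\in[n]\rangle .
\]
Let $F$ be the free $B$-module on the $w$-variables, and make $B\oplus F$ a
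ring by $F^2=0$. Write elements of $F$ as $f=(f_1,\dots,f_n)$ with
$f_j\in B^q$, and consider the graded submodules
\[
Z_j=\{f\mid f_j\equiv\Lambda_k(f_1+\dots+f_n)
\bmod\langle y_{l,j}\mid l\ne k\rangle\ \text{ for all }k\in[r]\}.
\]
Define $I_n$ by
\[
R_n/I_n=(B\oplus F)[z_1,\dots,z_n]\big/
\bigl(\langle z_jz_l\mid j\ne l\rangle+\langle z_jZ_j\mid j\in[n]\rangle\bigr).
\]
The group $\Sym(n)$ permutes the $Z_j$, and appending $f_{n+1}=0$ preserves
the conditions defining $Z_j$. So the chain is $\Sym$-invariant. Moreover,
\begin{equation}\label{decomp}
R_n/I_n=(B\oplus F)\oplus\bigoplus_{j\in[n]}\bigoplus_{e\ge1}
z_j^e\,(B\oplus F/Z_j).
\end{equation}
The socle therefore consists of the $f\in\bigcap_jZ_j$ whose entries lie in
the socle of $B$.

The socle of $B$ has the basis $y_\phi=\prod_jy_{\phi(j),j}$, where
$\phi\colon[n]\to[r]$. The congruences can be checked one monomial at a time,
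and $y_\phi$ is nonzero modulo $\langle y_{l,j}\mid l\ne k\rangle$ exactly
when $k=\phi(j)$. Hence the depth is zero if and only if, for some $\phi$,
the system
\[
v_j=\Lambda_{\phi(j)}(v_1+\dots+v_n),\qquad j\in[n],
\]
has a nonzero solution with $v_j\in K^q$. Taking the sum of the $v_j$
identifies the solutions with the fixed vectors of
$\sum_j\Lambda_{\phi(j)}$. The Auslander--Buchsbaum formula completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
(i) Apply Theorem~\ref{projective} to a barycentric subdivision.

(ii) In Theorem~\ref{diophantine} take
\[
\Lambda_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Lambda_2=\begin{pmatrix}0&0\\0&-1\end{pmatrix}.
\]
The determinant is $1+n_2-n_1^2$. So $\pd(R_n/I_n)=5n$ if and only if
$n+1=k(k+1)$ holds in $K$ for some integer $0\le k\le n$. There are
infinitely many such $n$. In characteristic $p$ they miss a residue class,
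because $k\mapsto k(k+1)$ is not injective on $\mathbb F_p$. In characteristic
$0$ they include no infinite arithmetic progression. A polynomial that agrees
with $5n$ infinitely often equals $5n$, so both assertions follow.

(iii) By Theorem~\ref{projective} we may assume $\chr K=2$. Use the chain of
Theorem~\ref{diophantine} with $r=q=1$ and $\Lambda_1=1$, and let $n\ge2$. By
\eqref{decomp}, $z_1+\dots+z_n$ is a system of parameters, and the local
cohomology modules $H^0$ and $H^1$ are the kernel and cokernel of
\[
R_n/I_n\to\bigoplus_j(B\oplus F/Z_j)[z_j^{\pm1}].
\]
Here $B$ has top degree $n$ and $F/Z_j\cong B(-1)$. The map
$F\to\bigoplus_jF/Z_j$ is the identity minus the all-ones matrix, with
determinant $1-n$. So $H^1$ has top degree $n+1$ for odd $n$ and $n$ for even
$n$, while $H^0$ lives in degrees $\le n+1$. The regularity is $n+2$ and
$n+1$, respectively.
\end{proof}

\section{Recurrences up to symmetry}\label{sec4}

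Call $U\subseteq A$ \emph{standard} if it is spanned by the monomials outside
some monomial ideal. Then $U=0$ or $1\in U$. The proof of the next result
treats monomials as words of a regular language, as is done for Hilbert
series in \cite{KLS}.

\begin{prop}\label{recurrence}
Let $M$ be the module of an $\Inc^i$-invariant chain. There are standard
subspaces $U_1,\dots,U_m$ such that $\Delta_{U_m}\cdots\Delta_{U_1}M$ is
acyclic.
\end{prop}

\begin{proof}
Assume first that the ideals are monomial. Write a monomial of $R_{i+k}$ as
$vw$, where $v\in R_i$ and $w$ is a word of length $k$ whose letters are
monomials of $A$. Say that $w'$ \emph{embeds} in $w$ if its letters divide, in
order, those of a subsequence of $w$. The chain stabilizes (\cite{HS},
\cite[Corollary 3.6]{NR17}). So there is a finite list of pairs $(v',w')$
such that $vw\in I_{i+k}$ if and only if $v'\mid v$ and $w'$ embeds in $w$
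for some pair on the list.

Define the \emph{state} $q(w)$ to be the set of pairs $(v,w'')$ such that the
concatenation $vw''w$ lies in the ideal of the corresponding width. It is
determined by the longest suffix of each listed word that embeds in $w$, so
there are finitely many states. For a monomial $a$, the state $q(aw)$ depends
only on $a$ and $q=q(w)$, and we denote it by $aq$. Invariance gives
$q\subseteq aq$, and $aq\subseteq bq$ if $a\mid b$. Number the states
$q_1,\dots,q_m$ so that $q_s\supsetneq q_t$ implies $s<t$. The monomials $a$
with $aq_t=q_t$ span a standard subspace $U_t$.

Put $W^t=\Delta_{U_t}\cdots\Delta_{U_1}M$. Then $W^t_k$ is the total complex
of a cube with vertices
\begin{equation}\label{cube}
\Bigl(\bigotimes_{p\in[t]\setminus S}U_p\Bigr)\otimes M_{|S|+k},
\qquad S\subseteq[t].
\end{equation}
Let $W^t(w)$ be the summand in which the last $k$ columns carry the word $w$.
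If $q(aw)=q(w)$, then $\iota(a)\colon W^t(w)\to W^t(aw)$ is an isomorphism,
since it is one at each vertex. Also,
\[
W^t(w)=\bigoplus_{a\in U_t}\cone\bigl(W^{t-1}(w)\to W^{t-1}(aw)\bigr)
\oplus\bigoplus_{a\notin U_t}W^{t-1}(aw).
\]
We show by induction on $t$ that $W^t(w)$ is acyclic whenever $q(w)=q_s$ with
$s\le t$. If $s<t$, every complex on the right is acyclic. If $s=t$, the cones
are cones of isomorphisms, and the other summands have states strictly
containing $q_t$. Thus $W^m$ is acyclic.

In general, choose a monomial order respecting $\Inc^i$. The initial ideals
form an $\Inc^i$-invariant chain \cite[Lemma 7.1]{NR17}, and we take the
$U_t$ of that chain. Each vertex \eqref{cube} of $W^m_k$ is a quotient of a
subspace of $R_{i+m+k}$ spanned by monomials, and the edges are induced by
inclusions. The kernel of the quotient map is
$\bigoplus_uu\cdot\pi(I_{i+|S|+k})$, where $\pi$ is increasing and $u$ runs
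through the monomials of $\bigotimes_{p\notin S}U_p$. Its initial space is
$\bigoplus_uu\cdot\pi(\operatorname{in}I_{i+|S|+k})$. Hence the monomial order
filters $W^m_k$, and the associated graded complex is the corresponding
complex of the initial chain. That complex is acyclic and the order is a
well-order, so $W^m_k$ is acyclic.
\end{proof}

The following consequence lets us find homology in one prescribed width. It
is the reason why Theorem~\ref{positive}(i) holds for every $n$.

\begin{prop}\label{generation}
Given $m\ge1$, $0<\eps<1$ and $b\ge0$, there is an $N$ with the following
property. If $G$ is a graded complex such that
$\Delta_{U_m}\cdots\Delta_{U_1}G$ is acyclic, and $j-\eps d\ge h(G)-b$, then
the $\OI$-module $k\mapsto H_j(G_k)_d$ is generated in widths $\le N$.
\end{prop}

\begin{proof}
Let $\mathcal CX$ be the mapping cylinder of $A\otimes X\to\Sigma X$. It
contains $A\otimes X$ and maps quasi-isomorphically to $\Sigma X$. Thus
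$\mathcal CX/(U\otimes X)$ is quasi-isomorphic to $\Delta_UX$. Put
$L_k=(\mathcal C^kG)_0$. Explicitly,
\[
L_k=\bigoplus_{[k]=S\sqcup S'\sqcup S''}
A^{\otimes S'}\otimes A[1]^{\otimes S''}\otimes G_S,
\]
where $G_S$ is $G_{|S|}$ with its columns labeled by $S$. Apart from the
differential of $G$, the differential has two terms for each $p\in S''$. One
moves $p$ to $S$ by inserting its tensor factor as a new column, and the other
moves $p$ to $S'$. We make $L$ a complex of $\OI$-modules by putting new
positions into $S'$, with the factor $1$. The quasi-isomorphisms $L_k\to G_k$
vanish when $S''\ne\emptyset$ and otherwise insert the factors indexed by
$S'$. They form a morphism of complexes of $\OI$-modules.

Decompose $L_k=\bigoplus_wL(w)$ according to words $w$ of length $k$. The
$p$-th letter of $w$ is the monomial in position $p$ if $p\in S'$, and a
symbol $*$ otherwise. Each component of the differential preserves $w$ or
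replaces one $*$ by a monomial. If $w$ has $l$ stars, then $L(w)$, with the
components that preserve $w$, is $(\Delta_A^lG)_0$ with its internal degrees
raised by the total degree of the monomials in $w$.

Regard $*$ as lying in no $U_t$. Let $p_1$ be the first position of $w$ with a
letter outside $U_1$, let $p_2$ be the first later position with a letter
outside $U_2$, and so on. Call $w$ \emph{complete} if $p_m$ exists. Replacing
a star by a monomial cannot decrease any $p_t$. So the incomplete words span
a subcomplex $B_k$, and $L_k/B_k$ is filtered by $p_1+\dots+p_m$.

The piece belonging to $(p_1,\dots,p_m)$ is obtained from $G$ by applying one
functor for each position and then taking width $0$. The functor is
$U_t\otimes-$ strictly between $p_{t-1}$ and $p_t$ (with $p_0=0$), it is
$\mathcal C/(U_t\otimes-)$ at $p_t$, and it is $\mathcal C$ after $p_m$. Hence
the piece is quasi-isomorphic to the tensor product of a vector space with
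$(\Delta_{U_m}\cdots\Delta_{U_1}G)_{k-p_m}$, which is acyclic. It follows
that $B_k\to G_k$ is a quasi-isomorphism.

Choose $r$ with $\eps(r-m)>m+b$. The words having at most $r$ letters
different from $1$ span a subcomplex of $\OI$-modules $P\subseteq L$. In an
incomplete word every star is at one of the positions $p_t$, so there are
fewer than $m$ stars. The homology of $B_k/(B_k\cap P_k)$ therefore has
weights at most
\[
h(G)+m-\eps(r-m)<h(G)-b.
\]
Consequently $H_j(B_k\cap P_k)_d$ maps onto $H_j(G_k)_d$, and hence so does
$H_j(P_k)_d$. In each bidegree, $P$ is a free $\OI$-module, generated by the
$L(w)$ with $w$ of length $\le r$ and without the letter $1$. By
Lemma~\ref{ganli}, its cycles are generated in widths $\le N(r)$.
\end{proof}

\section{Linear growth up to symmetry}\label{sec5}

The plan is to compare the growth of $T^nX$ with that of $T^n\Delta_UX$. If
the former is ever far ahead and gaining, we show that it continues to grow at
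a rate given by the resolution of a single ideal of $A$.

Fix a standard subspace $U$ and put $s(X)=h(\Delta_UX)$. Then
\begin{equation}\label{stable}
U\otimes H(X_k)\longrightarrow H(X_{k+1})
\quad\text{is bijective in weights}>s(X).
\end{equation}
In particular, if $h(X)>s(X)$, then the weight $h(X)$ occurs in width $0$.
For every subspace $U'$ spanned by monomials we have
\begin{equation}\label{sbounds}
s(\Sigma X)\le s(X)+1,\quad s(\Delta_{U'}X)\le s(X)+1,\quad
s(T_\xi X)\le s(X)+c.
\end{equation}
To see the first two, apply $\Delta_U$ to the triangle
$U'\otimes X\to\Sigma X\to\Delta_{U'}X$, first with $U'=U$, and use
\eqref{hbounds}. The third holds because $T_\xi$ commutes with $\Delta_U$.

If $U=0$, then $s(X)=h(\Sigma X)$ and hence $h(T_\xi X)\le s(X)+c$. In that
case the hypotheses of Lemmas~\ref{escape} and~\ref{convex} below are never
satisfied, so in the lemmas we assume $1\in U$.

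We begin with graded complexes. Put $\kappa=c+2$ and
$D=\lfloor\kappa/\eps\rfloor$. Let $a$ be a monomial of degree $\le D$, and
let $z\in H(X_k)$ have weight $>s(X)+\kappa$. By \eqref{stable} there is a
unique expression
\begin{equation}\label{operators}
\iota(a)z=\sum_u\iota(u)\,t_{a,u}z,
\end{equation}
where $u$ runs through the monomials of $U$. The operator $t_{a,u}$ preserves
homological degree and has internal degree $\deg a-\deg u$. These operators
play the role of the coordinates on a monomial chart of a Hilbert scheme;
compare \cite{Ha}.

By uniqueness, wherever they are defined, the operators commute with
homomorphisms of $\bA$-modules between homology modules, with multiplication
by $R_k$, and with the maps $\iota(b)$. Expanding both sides of
$t_{a,u}\iota(b)z=\iota(b)t_{a,u}z$ by \eqref{operators} shows that they
commute with each other in weights $>s(X)+2\kappa$.

A \emph{character} $\chi$ assigns a scalar to each operator of degree $0$, and
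$0$ to the other operators. Given $\chi$, we put
\[
\bar t_{a,u}=t_{a,u}-\chi(t_{a,u}),\qquad f_a=a-\sum_u\chi(t_{a,u})u,\qquad
J=\langle f_a\mid\deg a\le D\rangle\subseteq A.
\]
Thus $J$ is graded and $\iota(f_a)z=\sum_u\iota(u)\bar t_{a,u}z$. In weights
$>s(X)+2\kappa$, the space $H(X_k)$ is the direct sum of the common
generalized eigenspaces $H(X_k)_\chi$ of the operators of degree $0$. Let
$h_\chi(X)$ be the largest such weight occurring in $H(X_0)_\chi$, or
$-\infty$ if there is none.

\begin{defn}
The character $\chi$ is \emph{visible} in $X$ if $h_\chi(X)>s(X)+4\kappa$. A
\emph{$\chi$-class} of $X$ is a nonzero bihomogeneous $z\in H(X_0)$ with
$\iota(J)z=0$ and $\wt(z)>h_\chi(X)-\frac12$.
\end{defn}

Filtering $TX$ by Koszul degree gives a spectral sequence
\begin{equation}\label{spectral}
\mathsf E^1_{l,j}=\textstyle\bigwedge^lA_1\otimes H_j(X_1),\qquad
\mathsf E^2_{l,j}=\Tor^A_l(H_j(X_1),K)\ \Longrightarrow\ H_{l+j}((TX)_0).
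\end{equation}
All subquotients of this filtration are complexes of $\bA$-modules with
$s\le s(X)+c$. So in weights $>s(X)+3\kappa$ the operators act on
\eqref{spectral}, and it splits according to characters.

\begin{lem}\label{onestep}
There is an integer $E\ge1$, depending only on $U$, such that the following
hold whenever $\eps E\le\frac14$ and $\chi$ is visible in a graded complex
$X$.
\begin{enumerate}[\rm(i)]
\item The ideal $J$ is proper, and $\Tor^A(A/J,K)$ lies in internal degrees
$\le E$.
\end{enumerate}
Let $p=\pd(A/J)$, let $e$ be the least degree in $\Tor_p^A(A/J,K)$, and put
$\omega=p-\eps e$.
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{1}
\item $h_\chi(TX)\le h_\chi(X)+\omega$.
\item If $X$ has a $\chi$-class of bidegree $(j,d)$, then $TX$ has one of
bidegree $(j+p,d+e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta=h_\chi(X)-\kappa$. A subscript $\ge\eta$ denotes the truncation in
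which elements of smaller weight are set to zero. Let
\[
V=(H(X_0)_\chi)_{\ge\eta}\quad\text{and}\quad
Q=(H(X_1)_\chi)_{\ge\eta}=(U\otimes V)_{\ge\eta}.
\]
Then $V$ is finite-dimensional and $Q$ is an $A$-module.

A \emph{string} of length $r$ is an expression $\bar t_r\cdots\bar t_1z$, with
$z\in V$ bihomogeneous, whose partial results all have weight $\ge\eta$.
Reordering the factors so that those of smaller degree act first gives a
string with the same value. If this value is nonzero, there are at most $D$
factors of negative degree, fewer than $\dim V$ of degree zero, and at most
$D$ of positive degree. So long strings vanish. The spans $V^r$ of the
strings of length $\ge r$ thus form a finite filtration of $V$.

Put $Q^r=(U\otimes V^r)_{\ge\eta}$. If $z\in V^r$ and
$\wt(z)-\eps\deg a\ge\eta$, then $\deg a\le D$ and $\iota(f_a)z\in Q^{r+1}$.
Hence the $Q^r$ are $A$-submodules, and the $A$-linear map
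\[
(A\otimes V^r/V^{r+1})_{\ge\eta}\longrightarrow Q^r/Q^{r+1}
\]
kills $J\otimes V^r/V^{r+1}$. It is bijective on the truncation of
$U\otimes V^r/V^{r+1}$. We have $A=U+J$ in degrees $\le D$, and taking $z$ of
weight $h_\chi(X)$ shows that this sum is direct in those degrees. Therefore
\begin{equation}\label{factors}
Q^r/Q^{r+1}\cong(A/J\otimes V^r/V^{r+1})_{\ge\eta}.
\end{equation}

(i) The ideal $J$ is generated in degrees $\le D$, and in those degrees $A/J$
has the Hilbert function of $U$. In particular $J$ is proper. By Macaulay's
theorem \cite[Section 4.2]{BH}, the degrees of its minimal generators are
bounded by those of the lexsegment ideal whose quotient has the Hilbert
function of $U$. The regularity of a graded ideal of $A$ is bounded in terms
of $c$ and the degrees of its generators \cite{CS}. This gives $E$. Since
$\eps E<1$, the largest weight of $\Tor^A(A/J,K)$ is $\omega$, and
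$\omega\ge0$.

(ii) In weights $\ge h_\chi(X)-2$, the $\chi$-part of $\mathsf E^1$ involves
only $Q$. So in weights $\ge h_\chi(X)-1$, the $\chi$-part of $\mathsf E^2$ is
$\Tor^A(Q,K)$. For the same reason, the truncation in \eqref{factors} does
not affect $\Tor$ in these weights. It follows that, in this range, the
$\chi$-part of $\mathsf E^2_{l,j}$ vanishes for $l>p$, and it vanishes in
weights $>h_\chi(X)+\omega$.

(iii) Let $z$ be the given class. All $\bar t_{a,u}$ kill it, so $z\in V$. We
work with $\chi$-parts in internal degrees $\le d+2E$. There $H_{j'}(X_1)$
vanishes for $j'>j$, because the weights in question are at least
$\wt(z)+\frac12>h_\chi(X)$. The terms of \eqref{spectral} of total degree
$\ge j+p$ have weight $>h_\chi(X)-1$, so by the proof of (ii) only
$\mathsf E^2_{p,j}$ can be nonzero among them. All differentials to and from
this term vanish. In these internal degrees we obtain an isomorphism
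\[
H_{j+p}((TX)_0)_\chi\cong\Tor_p^A(Q_j,K)
\]
compatible with the operators, where $Q_j$ is the part of $Q$ of homological
degree $j$.

The class $z$ generates the submodule $(A/J\otimes z)_{\ge\eta}$ of $Q_j$. The
quotient again has a filtration of the form \eqref{factors}, so its
$\Tor_{p+1}$ vanishes in our range. Thus $\Tor_p^A(A/J,K)_e\otimes z$ injects
into $\Tor_p^A(Q_j,K)$. Let $z'\ne0$ be in the image. It is represented by a
Koszul cycle with coefficients in $\iota(A)z$. Hence $\bar t_{a,u}z'=0$ for
$\deg a\le E$; note that these elements have degree $\le d+2E$. The $f_a$ with
$\deg a\le E$ generate $J$, so $\iota(J)z'=0$. Finally,
$\wt(z')=\wt(z)+\omega>h_\chi(TX)-\frac12$ by (ii).
\end{proof}

\begin{defn}
A graded complex $X$ \emph{realizes} a pair of integers $(p,e)$ if there is a
constant $C$ such that, for every large $n$, the complex $T^nX$ has nonzero
homology in arbitrarily large widths in bidegrees $(j,d)$ with $j\ge pn-C$
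and $d\le en+C$.
\end{defn}

This notion does not involve $\eps$. If $TX$ or some $\Delta_{U'}X$ realizes
$(p,e)$, then so does $X$; in the second case this follows from
\eqref{descent}.

\begin{lem}\label{escape}
There are $E$, $g$ and $\eps_0>0$, depending only on $U$, with the following
property. Let $0<\eps\le\eps_0$ and $\alpha\ge0$, and let $X$ be a graded
complex with
\[
h(TX)>h(X)+\alpha\quad\text{and}\quad
s(T^nX)\le h(X)-g+\alpha n\ \text{ for all }n\ge0.
\]
Then $X$ realizes a pair $(p,e)$ with $0\le p\le c$, $0\le e\le E$ and
$p-\eps e>\alpha$.
\end{lem}

\begin{proof}
Take $E$ from Lemma~\ref{onestep}. List the pairs $(a,u)$ of monomials with
$a\notin U$, $u\in U$ and $\deg u<\deg a\le E$, and let $\nu$ be their number.
All other operators of positive degree with $\deg a\le E$ are zero. Set
\[
g=10(\kappa+\nu),\qquad \eps_0=\frac1{4(\nu2^\nu+1)E},\qquad h=h(X).
\]
Choose $\chi$ with $h_\chi(TX)=h(TX)$. By \eqref{spectral} we have
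$h_\chi(X)\ge h-c$, so $\chi$ is visible in $X$. Let $p,e,\omega$ be as in
Lemma~\ref{onestep}. Part (ii) of that lemma gives $\omega>\alpha$.

To find a $\chi$-class, we modify $X$ so that the listed operators become
nilpotent. Let $t=t_{a,u}$ be one of them, and let $U'$ be obtained from $U$
by replacing the basis monomial $u$ by $a$. For any graded complex $Z$,
\eqref{stable} identifies the kernel and cokernel of
$U'\otimes H(Z_0)\to H(Z_1)$ with those of $t$ on $H(Z_0)$. So in weights
$>s(Z)+2\kappa+2$ there is an exact sequence
\[
0\to(\coker t)(-\deg u)\to H((\Delta_{U'}Z)_0)\to(\ker t)(-\deg a)[1]\to0.
\]
It is compatible with the operators, because $U\otimes Z\to\Sigma Z$ and
$U'\otimes Z\to\Sigma Z$ are morphisms of complexes. In this range it has
three consequences. First, $t^2$ kills the middle term. Second, if the $r$-th
power of another operator kills $H(Z_0)$, then its $2r$-th power kills the
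middle term. Third, $h_\chi(\Delta_{U'}Z)\ge h_\chi(Z)-1$, since $t$ lowers
weights and so the top weight of $H(Z_0)_\chi$ survives in $\coker t$.

Apply these $\nu$ functors to $X$ in succession, and call the result $Y$. By
\eqref{sbounds}, every complex that occurs has $s\le h-g+\nu$. The powers of
operators involved change weights by at most $\frac14$, and each step raises
the lower end of the usable range of weights by at most $2$. By the choice of
$g$ we obtain
\[
h_\chi(Y)\ge h-c-\nu,\qquad s(T^nY)\le h-g+\nu+\alpha n,
\]
and $t^{2^\nu}=0$ on $H(Y_0)$ in weights $\ge h-c-\nu-1$ for every listed $t$.

Start with a nonzero element of top weight in $H(Y_0)_\chi$, and keep applying
operators $\bar t_{a,u}$ with $\deg a\le E$ as long as one of them gives a
nonzero result. By commutativity, each listed operator is used fewer than
$2^\nu$ times. The weight therefore drops by less than $\frac12$, and the
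process stops because long strings vanish. It ends with a $\chi$-class $z_0$
of $Y$.

Lemma~\ref{onestep}(iii) now gives inductively a $\chi$-class $z_n$ of $T^nY$
whose bidegree exceeds that of $z_0$ by $(pn,en)$. The character stays
visible, because
\[
\wt(z_n)\ge h-c-\nu-\tfrac12+\omega n>s(T^nY)+4\kappa.
\]
As $1\in U$, \eqref{stable} shows that the bidegree of $z_n$ occurs in all
widths. Thus $Y$ realizes $(p,e)$, and so does $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}(i)]
Take $U_1,\dots,U_m$ from Proposition~\ref{recurrence} and put
$W^t=\Delta_{U_t}\cdots\Delta_{U_1}M$. Choose $E,g,\eps_0$ that work in
Lemma~\ref{escape} for all $U_t$, with $\eps_0E<1$. Since the ideals are
proper, $M$ realizes $(0,0)$. Among the pairs in
$\{0,\dots,c\}\times\{0,\dots,E\}$ realized by $M$, choose $(\rho,e)$ with
$\rho$ maximal and then $e$ minimal. For every $0<\eps\le\eps_0$, the number
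$\alpha=\rho-\eps e\ge0$ is the largest weight of such a pair.

Put $C_t=m+(m-t)(g+c)$. We claim that
\begin{equation}\label{upper}
h(T^nW^t)\le\alpha n+C_t\qquad\text{for all }n\ge0.
\end{equation}
This is clear for $t=m$. Suppose it holds for $t$ but not for $t-1$. Since
$h(W^{t-1})\le m$, the first failure occurs at some $n+1\ge1$. For
$X=T^nW^{t-1}$ we then have
\[
h(TX)>h(X)+\alpha\quad\text{and}\quad h(X)\ge h(TX)-c>\alpha n+C_t+g.
\]
Hence, for all $l\ge0$,
\[
h(\Delta_{U_t}T^lX)=h(T^{n+l}W^t)\le h(X)-g+\alpha l.
\]
By Lemma~\ref{escape}, $X$ realizes a pair of weight $>\alpha$ in our range.
So does $M$, a contradiction. This proves \eqref{upper}.

The constant $C_0$ does not depend on $\eps$. Letting $\eps\to0$ shows that
$H_j(T^nM)=0$ for $j>\rho n+C_0$. By Lemma~\ref{koszul}(ii),
\[
\pd(R_{i+n}/I_{i+n})\le\rho n+C_0+ci.
\]

For the lower bound, fix $\eps=\eps_0$. Since $M$ realizes $(\rho,e)$, for
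large $n$ the complex $G=T^nM$ has homology in arbitrarily large widths in
bidegrees with $j\ge\rho n-C$ and $d\le en+C$, where $C\ge0$ is fixed. By
\eqref{upper}, these have weight at least $h(G)-C_0-2C$. Moreover,
$\Delta_{U_m}\cdots\Delta_{U_1}G=T^nW^m$ is acyclic. So
Proposition~\ref{generation} gives an $N$, independent of $n$, such that the
$\OI$-modules $H_j(G)_d$ in question are generated in widths $\le N$. One of
them is nonzero in a width $\ge N$, and hence in width $N$. By
Lemma~\ref{koszul}(i),
\[
\pd(R_{i+N+n}/I_{i+N+n})\ge\rho n-C\qquad\text{for all }n\gg0.\qedhere
\]
\end{proof}

We turn to complexes that need not be graded. Now $\eps=0$, and $h(X)$ is the
top homological degree.

\begin{lem}\label{convex}
If $h(T_\xi X)\ge h(X)>s(X)+3\kappa$, then
\[
h(T_\xi^2X)-h(T_\xi X)\ge h(T_\xi X)-h(X).
\]
\end{lem}

\begin{proof}
For any complex $Z$ and any $j>s(Z)$, formula \eqref{operators} defines
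commuting operators on $H_j(Z)$ for all monomials $a$. So the polynomial ring
$\mathcal O$ in all the symbols $t_{a,u}$ acts. By \eqref{sbounds}, it acts on
the spectral sequences \eqref{spectral} for $Z=X$ and $Z=T_\xi X$ in total
degrees $\ge h(X)-1$. Here $T$ is replaced by $T_\xi$, and $K$ by the residue
field $K_\xi$ of $A$ at $\xi$.

If $V$ is an $\mathcal O$-subquotient of such an $H_j(Z_0)$, then
$\Phi(V)=U\otimes V$ is a subquotient of the $\mathcal O\otimes A$-module
$H_j(Z_1)$. The action is
$a(u\otimes z)=\sum_{u'}u'\otimes t_{au,u'}z$, and $\Phi$ is exact. Choose
$0\ne z\in H_{h(T_\xi X)}((T_\xi X)_0)$ and a prime
$\mathfrak p\subset\mathcal O$ that is minimal over the annihilator of $z$.

Suppose $V\cong\mathcal O/\mathfrak a$ is cyclic, with
$\mathfrak a\subseteq\mathfrak p$. Then $\Phi(V)$ is cyclic over
$V[x_1,\dots,x_c]$ and free over $V$. Its fiber at $\mathfrak p$ depends only
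on $\mathfrak p$. Let $v$ be the projective dimension of this fiber localized
at $\xi$, with $v=-\infty$ if the localization is zero. Applying
Lemma~\ref{rg} to successive syzygies, we see that the localization of
$\Phi(V)$ at $\langle\mathfrak p,x-\xi\rangle$ has a minimal resolution by
finite free modules. By flatness this restricts to a minimal resolution of
the localized fiber, so it has length $v$. Therefore
$\Tor^A(\Phi(V),K_\xi)_{\mathfrak p}$ is the homology of a complex of finite
free $V_{\mathfrak p}$-modules of length $v$, whose matrices have entries in
$\mathfrak pV_{\mathfrak p}$.

Passing to extensions and directed unions gives
$\Tor_l^A(\Phi(V),K_\xi)_{\mathfrak p}=0$ for all $V$ and all $l>v$. The
spectral sequence for $X$, localized at $\mathfrak p$, yields
$h(T_\xi X)\le h(X)+v$. In particular $v\ge0$.

For $V=\mathcal Oz$, every element of $\mathfrak pV_{\mathfrak p}$ is
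nilpotent. The entries of the last matrix then generate a nilpotent ideal, so
this matrix has a nonzero kernel. Thus
$\Tor_v^A(\Phi(\mathcal Oz),K_\xi)_{\mathfrak p}\ne0$. As the localized
$\Tor_{v+1}$ vanishes, this module injects into the localized term
$\mathsf E^2_{v,h(T_\xi X)}$ for $T_\xi X$. That is a corner term, so it
survives, and $h(T_\xi^2X)\ge h(T_\xi X)+v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}(ii)]
Keep $U_t$ and $W^t$ as above. For a sequence $\xi_1,\xi_2,\dots$ of points of
$K^c$, write $T^{(n)}=T_{\xi_n}\cdots T_{\xi_1}$. Let $\rho$ be the largest
positive integer such that $h(T^{(n)}M)\ge\rho n-O(1)$ for some sequence, and
let $\rho=0$ if there is none. Then $\rho\le c$.

Put $g=4\kappa$ and define $C_t$ as before. We claim that
$h(T^{(n)}W^t)\le\rho n+C_t$ for all sequences. Otherwise, the descending
induction used for \eqref{upper} produces a complex $X=T^{(n)}W^{t-1}$ and a
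point $\xi$ with
\[
h(T_\xi X)\ge h(X)+\rho+1\quad\text{and}\quad
h(\Delta_{U_t}T_\xi^lX)\le h(X)-g+\rho l\ \text{ for all }l\ge0.
\]
Repeated use of Lemma~\ref{convex} gives $h(T_\xi^lX)\ge h(X)+(\rho+1)l$. By
\eqref{hbounds}, this contradicts the choice of $\rho$. The claim and
Lemma~\ref{koszul}(ii) give the upper bound.

For the lower bound we may assume $\rho>0$. Choose a sequence such that
$G=T^{(n)}M$ has homology in a degree $j\ge\rho n-O(1)$. Let $t$ be maximal
such that $Z=\Delta_{U_t}\cdots\Delta_{U_1}G$ has $H_j(Z)\ne0$. Then $t<m$, and
all maps $U_{t+1}\otimes H_j(Z_k)\to H_j(Z_{k+1})$ are onto. Hence
$H_j(Z_0)\ne0$. By \eqref{descent}, $H_{j'}(G_k)\ne0$ for some $k<m$ and
$j'\ge j-m$. Now apply Lemma~\ref{koszul}(i).
\end{proof}

The grading is used in Proposition~\ref{generation} to bound the number of
letters different from $1$. We have no substitute for this step in general.

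\begin{question}
Is $\pd(R_n/I_n)-\rho n$ bounded for every $\Inc^i$-invariant chain of proper
ideals, graded or not?
\end{question}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem{CS} G. Caviglia and E. Sbarra, \emph{Characteristic-free bounds for
the Castelnuovo--Mumford regularity}, Compos. Math. \textbf{141} (2005).

\bibitem{CEFN} T. Church, J. S. Ellenberg, B. Farb and R. Nagpal,
\emph{FI-modules over Noetherian rings}, Geom. Topol. \textbf{18} (2014).

\bibitem{GL} W. L. Gan and L. Li, \emph{An inductive method for OI-modules},
arXiv:1909.01261.

\bibitem{Ga} K. Ganapathy, \emph{Resolutions of symmetric ideals via
stratifications of derived categories}, arXiv:2407.16071.

\bibitem{Ha} M. Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme},
Discrete Math. \textbf{193} (1998).

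\bibitem{HS} C. J. Hillar and S. Sullivant, \emph{Finite Gr\"obner bases in
infinite dimensional polynomial rings and applications}, Adv. Math.
\textbf{229} (2012).

\bibitem{HHLNN} T. Q. Hoa, D. T. Hoang, D. V. Le, H. D. Nguyen and
T. T. Nguyen, \emph{Asymptotic depth of invariant chains of edge ideals},
arXiv:2409.06252.

\bibitem{HKL} D. T. Hoang, M. Koley and D. V. Le, \emph{Invariant chains of
graphs}, arXiv:2608.17354.

\bibitem{KLS} R. Krone, A. Leykin and A. Snowden, \emph{Hilbert series of
symmetric ideals in infinite polynomial rings via formal languages},
J. Algebra \textbf{485} (2017).

\bibitem{LNNR} D. V. Le, U. Nagel, H. D. Nguyen and T. R\"omer,
\emph{Codimension and projective dimension up to symmetry}, arXiv:1809.06877.

\bibitem{LNNR2} D. V. Le, U. Nagel, H. D. Nguyen and T. R\"omer,
\emph{Castelnuovo--Mumford regularity up to symmetry}, Int. Math. Res. Not.
IMRN (2021).

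\bibitem{LN} D. V. Le and H. D. Nguyen, \emph{On regularity and projective
dimension of invariant chains of monomial ideals}, arXiv:2206.15141.

\bibitem{Mu} S. Murai, \emph{Betti tables of monomial ideals fixed by
permutations of the variables}, Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem{NR17} U. Nagel and T. R\"omer, \emph{Equivariant Hilbert series in
non-noetherian polynomial rings}, J. Algebra \textbf{486} (2017).

\bibitem{NR19} U. Nagel and T. R\"omer, \emph{FI- and OI-modules with varying
coefficients}, J. Algebra \textbf{535} (2019).

\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem{SS} S. V. Sam and A. Snowden, \emph{A note on projective dimension
over twisted commutative algebras}, arXiv:2207.05860.

\end{thebibliography}

\end{document}
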